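\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}

\newcommand{\mean}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\gammadist}{\textsf{Gamma}}
\newcommand{\ex}{\textsf{Exp}}
\newcommand{\bern}{\textsf{Bern}}
\newcommand{\gbas}{\textsf{GBAS}}
\newcommand{\ind}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A short proof that the Gamma estimate for the probability of heads
  is unbiased and has small relative error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $X_1,X_2,\ldots$ be independent flips of a coin that shows heads with
unknown probability $p$. Huber constructed an unbiased estimate of $p$ whose
relative error has the same distribution for every $p$. For
$\epsilon \in (0,3/4)$ and $\delta \in (0,1)$, he showed that waiting for at
least $2\epsilon^{-2}(1-(4/3)\epsilon)^{-1}\ln(2\delta^{-1})$ heads keeps this
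error within $\epsilon$ with probability above $1-\delta$. This paper gives a
simpler proof of the whole theorem, with no Poisson processes, moment
generating functions, or Chernoff bounds. The distribution comes from the
exponential series, and a single antiderivative then gives both the mean and
the error bound. The bound obtained is slightly stronger than the original,
and its exponent is the best possible for this estimate.
\end{abstract}

\section{Introduction}

Let $X_1,X_2,\ldots$ be independent $\bern(p)$ random variables: each equals
1 (heads) with probability $p \in (0,1]$ and equals 0 otherwise. The relative
error of an estimate $\hat p$ of $p$ is
\[
Y = \hat p/p - 1.
\]
Monte Carlo methods such as acceptance/rejection call for an estimate with
$\prob(|Y| > \epsilon) < \delta$, made from as few flips as possible.

No fixed number of flips works for every $p$. The usual remedy, which goes
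back to Haldane~\cite{haldane1945}, is to fix the number of heads instead.
Dagum, Karp, Luby and Ross~\cite{dagumklr2000} proved that about
$4(e-2)\epsilon^{-2}\ln(2\delta^{-1})$ heads are enough when $\epsilon$ is
small. Chen (see \cite{chen2007} and \cite[Theorem~8]{chen2019}) reduced the
threshold to $\ln(2\delta^{-1})/I(\epsilon)$, where
\begin{equation}
\label{EQN:rate}
I(s) = \ln(1+s) - \frac{s}{1+s} = \int_0^s \frac{u}{(1+u)^2} \, du
\qquad \text{for } s > -1.
\end{equation}
Both results concern the observed fraction of heads. That estimate is biased,
and the distribution of its relative error changes with $p$.

Huber~\cite{huber2013} removed both defects with the Gamma Bernoulli
approximation scheme (\gbas{}), described in Section~\ref{SEC:algorithm}.
Parts (a), (b) and (d) below make up his main theorem. Part (c) is a sharper
bound that the new proof passes through.

\begin{theorem}
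\label{THM:main}
Run \gbas{} with an integer $k \geq 2$. Let $\hat p$ be its output and $T$ the
number of flips it uses.
\begin{enumerate}
\item[(a)] $\mean[T] = k/p$, the ratio $p/\hat p$ is Gamma distributed with
shape $k$ and rate $k-1$, and $Y$ has density
\[
f(s) = \frac{(k-1)^k}{(k-1)!} \cdot \frac{\exp(-(k-1)/(1+s))}{(1+s)^{k+1}}
\qquad \text{for } s > -1.
\]
\item[(b)] $\mean[\hat p] = p$.
\item[(c)] $\prob(|Y| > \epsilon) \leq \exp(-(k-1)I(\epsilon))$ for all
$\epsilon \in (0,1)$.
\item[(d)] If $\epsilon \in (0,3/4)$, $\delta \in (0,1)$, and
\[
k \geq 2\epsilon^{-2}(1-(4/3)\epsilon)^{-1}\ln(2\delta^{-1}),
\]
then $\prob(|Y| \leq \epsilon) > 1-\delta$.
\end{enumerate}
\end{theorem}

The threshold in (d) agrees with the abstract and Lemma~6
of~\cite{huber2013}. Theorem~1 there is printed with $14/3$ in place of $4/3$
and with an extra factor of $p^{-1}$. That value of $k$ is positive only for
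$\epsilon < 3/14$, where it exceeds the threshold in (d), so it is covered as
well.

The original proof has six lemmas. It identifies the distribution through
moment generating functions and finds the mean with a Gamma integral. Because
$Y$ has a polynomial upper tail, it applies Chernoff bounds to the reciprocal
$p/\hat p$. The reciprocal has mean $k/(k-1)$ rather than 1, so the two
cutoffs must then be moved, using a side condition on $k$ and the monotonicity
of the optimized bound. Two alternating series finish the estimate. A later
account~\cite{huber2022} reaches the distribution by the same route. For the
tails it refers to Feng, Huber and Ruan~\cite{fenghr}, who are credited there
with balancing the two tails by rescaling the estimate, a step that introduces
bias.

The proof here stays with $Y$ itself. The function $-sf(s)$ has an explicit
antiderivative $h$ that vanishes at both ends of $(-1,\infty)$, which is (b).
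Discarding the small values of $|Y|$ can only raise its average, and this
remark, written in terms of $h$, gives (c). Both tails are handled at once,
and there is nothing to optimize or recenter.

The ingredients are classical. Closed forms for partial means began with de
Moivre, and Diaconis and Zabell~\cite{diaconisz1991} develop them for the
Pearson family, to which $f$ belongs. Mendo~\cite{mendo2009} studied the mean
absolute error under Haldane's sampling scheme. The ratio $h/f$ is known as
the Stein kernel, and it has been used for tail bounds by Nourdin and
Viens~\cite{nourdinv2009} and by Saumard~\cite{saumard2019}. The remark about
averages says that size biasing makes a variable stochastically larger
(see~\cite{arratiagk2019}). The contribution here is to combine these ideas
for \gbas{}. Bounds of Mills type, as in~\cite{saumard2019}, divide a partial
mean by $\epsilon$, which leaves a normalizing constant to be estimated.
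Dividing by $\mean[|Y|]$ instead makes that constant cancel. No result from
these papers is assumed below.

By (c), any $k > 1 + \ln(\delta^{-1})/I(\epsilon)$ gives
$\prob(|Y| > \epsilon) < \delta$. The table compares the smallest such $k$
with the smallest $k$ allowed by (d). Both are sufficient values, and a
numerical search using (a) gives smaller ones.

\begin{center}
\begin{tabular}{crr}
\toprule
$(\epsilon,\delta)$ & $k$ from (c) & $k$ from (d) \\
\midrule
$(0.1,0.05)$      & 682    & 852 \\
$(0.1,10^{-6})$   & 3141   & 3349 \\
$(0.01,0.05)$     & 60717  & 74775 \\
$(0.01,10^{-6})$  & 280004 & 294095 \\
\bottomrule
\end{tabular}
\end{center}

Sections~\ref{SEC:algorithm} and~\ref{SEC:upperbound} contain the entire proof
of Theorem~\ref{THM:main}. The second theorem of~\cite{huber2013}, a lower
bound for arbitrary algorithms, is a separate result and is not treated here.

\section{The \gbas{} Algorithm}
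\label{SEC:algorithm}

Let $\gammadist(n,\lambda)$ denote the distribution with shape $n$ and rate
$\lambda$, whose density is $\lambda^n r^{n-1}e^{-\lambda r}/(n-1)!$ for
$r > 0$. Let $\ex(1) = \gammadist(1,1)$. A sum of $n$ independent $\ex(1)$
variables is $\gammadist(n,1)$, by induction from the convolution
$\int_0^r t^{n-1}e^{-t}e^{-(r-t)}\,dt = r^n e^{-r}/n$.

Huber's algorithm attaches an exponential variable to every flip.
\begin{center}
\begin{tabular}{rl}
\toprule
\multicolumn{2}{l}{\gbas{} \quad {\em Input:} an integer $k \geq 2$} \\
\midrule
1) & Flip the coin until the $k$th head, and let $T$ be the number of flips. \\
2) & Draw $A_1,\ldots,A_T$ from $\ex(1)$, independently of each other and of
     the flips. \\
3) & Set $R \leftarrow A_1 + \cdots + A_T$ and return
     $\hat p \leftarrow (k-1)/R$. \\
\bottomrule
\end{tabular}
\end{center}

The distribution of $R$ is found by conditioning on $T$. This is the familiar
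sum that underlies Poisson thinning.

\begin{lemma}
\label{LEM:law}
$\mean[T] = k/p$, $p/\hat p \sim \gammadist(k,k-1)$, and $Y$ has density $f$.
\end{lemma}

\begin{proof}
Each of the $k$ waits for a head has mean $1/p$, so $\mean[T] = k/p$.

The event $T = n$ occurs when flip $n$ and exactly $k-1$ of the earlier flips
are heads. Given this event, $R \sim \gammadist(n,1)$. So the density of $R$
at $r > 0$ is
\begin{align*}
\sum_{n=k}^\infty \binom{n-1}{k-1}p^k(1-p)^{n-k}\,\frac{r^{n-1}e^{-r}}{(n-1)!}
 &= \frac{p^k r^{k-1}e^{-r}}{(k-1)!}
    \sum_{j=0}^\infty \frac{((1-p)r)^j}{j!} \\
 &= \frac{p^k r^{k-1}e^{-pr}}{(k-1)!}.
\end{align*}
The change of variable $r = (k-1)x/p$ shows that $p/\hat p$ has density
$(k-1)^k x^{k-1}e^{-(k-1)x}/(k-1)!$. The further change $x = 1/(1+s)$, with
$|dx/ds| = (1+s)^{-2}$, shows that $Y$ has density $f$.
\end{proof}

That proves (a). The rest of the theorem comes from the function
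\begin{equation}
\label{EQN:h}
h(s) = \frac{(1+s)^2}{k-1}\,f(s) = h(0)\exp(-(k-1)I(s))
\qquad \text{for } s > -1.
\end{equation}
To check the second equality, put $x = 1/(1+s)$. Then $h(s)$ is a positive
constant times $(xe^{1-x})^{k-1}$, and $xe^{1-x} = e^{-I(s)}$. This form also
shows that $h(s) \to 0$ as $s \to -1$ and as $s \to \infty$.

\begin{lemma}
\label{LEM:partial}
For $a \in [0,1)$,
\[
\mean[|Y|\,\ind(Y > a)] = h(a)
\qquad \text{and} \qquad
\mean[|Y|\,\ind(Y < -a)] = h(-a),
\]
where $\ind$ is the indicator function. In particular, $\mean[Y] = 0$ and
$\mean[|Y|] = 2h(0)$.
\end{lemma}

\begin{proof}
By \eqref{EQN:rate} and \eqref{EQN:h},
\[
h'(s) = -(k-1)\frac{s}{(1+s)^2}\,h(s) = -sf(s).
\]
Integrating over $(a,\infty)$ and over $(-1,-a)$ gives the two identities.
At $a = 0$ they say that the positive and negative parts of $Y$ each have mean
$h(0)$.
\end{proof}

Since $\hat p = p(1+Y)$, this proves (b).

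\section{Upper bounds on $k$}
\label{SEC:upperbound}

The event $|Y| > \epsilon$ accounts for at least its proportional share of
$\mean[|Y|]$, and Lemma~\ref{LEM:partial} gives that share exactly. This
yields (c).

\begin{lemma}
\label{LEM:tail}
For $\epsilon \in (0,1)$,
$\prob(|Y| > \epsilon) \leq \exp(-(k-1)I(\epsilon))$.
\end{lemma}

\begin{proof}
$\mean[|Y|]$ is a weighted average of the conditional means of $|Y|$ given
$|Y| \leq \epsilon$ and given $|Y| > \epsilon$. The second of these is the
larger, so
$\mean[|Y|] \leq \mean[|Y|\,\ind(|Y| > \epsilon)]/\prob(|Y| > \epsilon)$.
By Lemma~\ref{LEM:partial} and \eqref{EQN:h}, this says
\[
\prob(|Y| > \epsilon) \leq \frac{h(\epsilon) + h(-\epsilon)}{2h(0)}
 = \frac{e^{-(k-1)I(\epsilon)} + e^{-(k-1)I(-\epsilon)}}{2}.
\]
Finally, $I(-\epsilon) = \int_0^\epsilon u(1-u)^{-2}\,du \geq I(\epsilon)$
by \eqref{EQN:rate}.
\end{proof}

Part (d) follows on replacing $(1+u)^{-2}$ with its tangent line at 0.

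\begin{lemma}
\label{LEM:k}
Let $\epsilon \in (0,3/4)$, $\delta \in (0,1)$, and
$c = (\epsilon^2/2)(1-(4/3)\epsilon)$. If $k \geq \ln(2\delta^{-1})/c$, then
$\prob(|Y| > \epsilon) < \delta$.
\end{lemma}

\begin{proof}
By convexity $(1+u)^{-2} \geq 1-2u$ for $u \geq 0$, so
$I(\epsilon) \geq \int_0^\epsilon u(1-2u)\,du = c$. Since $c < 1/2 < \ln 2$,
Lemma~\ref{LEM:tail} gives
\[
\prob(|Y| > \epsilon) \leq e^{c}e^{-kc} < 2e^{-kc} \leq \delta. \qedhere
\]
\end{proof}

The threshold $\ln(2\delta^{-1})/c$ exceeds 1, so every integer that meets it
is a valid input to \gbas{}. The proof of Theorem~\ref{THM:main} is complete.

\section{Lower bound on $k$}
\label{SEC:lowerbound}

This section is not needed for Theorem~\ref{THM:main}. It shows that the short
argument loses nothing in the exponent.

\begin{lemma}
For fixed $\epsilon \in (0,1)$,
\[
\lim_{k \to \infty} \frac{\ln \prob(|Y| > \epsilon)}{k-1} = -I(\epsilon).
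\]
\end{lemma}

\begin{proof}
Lemma~\ref{LEM:tail} gives the upper bound. For the lower bound, fix
$\eta \in (\epsilon,1)$ and write $m = k-1$. By Lemma~\ref{LEM:partial},
\[
\eta\,\prob(|Y| > \epsilon) \geq \mean[Y\,\ind(\epsilon < Y \leq \eta)]
 = h(0)\,e^{-mI(\epsilon)}\left(1 - e^{-m(I(\eta) - I(\epsilon))}\right).
\]
The last factor tends to 1 because $I(\eta) > I(\epsilon)$. By Stirling's
formula, $h(0) = m^m e^{-m}/m!$ is asymptotic to $(2\pi m)^{-1/2}$. Take
logarithms and divide by $m$.
\end{proof}

So for fixed $\epsilon$, the smallest $k$ with
$\prob(|Y| > \epsilon) < \delta$ is asymptotic to
$\ln(\delta^{-1})/I(\epsilon)$ as $\delta \to 0$. Since
$I(\epsilon) < \epsilon^2/2$, the factor $(1-(4/3)\epsilon)^{-1}$ in (d)
cannot be dropped. In particular, the value $2\epsilon^{-2}\ln(2\delta^{-1})$,
which \cite{huber2022} draws from~\cite{fenghr}, does not suffice for the
unbiased estimate once $\delta$ is small enough.

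\section{Extension to other random variables}

After Lemma~\ref{LEM:law}, the argument uses only the density $f$, so
(b)--(d) hold for any estimate whose relative error has this density. One
example is the estimate in~\cite{huber2013} for the positive mean of a
$[0,1]$ random variable $W$. It runs \gbas{} on independent copies of
$\ind(U \leq W)$, where $U$ is uniform on $[0,1]$ and independent of $W$.
Another is Huber's estimate of a Poisson mean, whose relative error has
density $f$ by \cite[Lemma~2]{huber2016}.

\section{Conclusions}

The distribution of the \gbas{} estimate follows from one exponential series.
Its unbiasedness and its error bound both follow from the identity
$h'(s) = -sf(s)$, and the constant $4/3$ in Huber's theorem comes from a
tangent line. The same argument shows that any
$k > 1 + \ln(\delta^{-1})/I(\epsilon)$ suffices for every
$\epsilon \in (0,1)$, and this is exact to first order as $\delta \to 0$.

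\begin{thebibliography}{99}

\bibitem{arratiagk2019}
R.~Arratia, L.~Goldstein, and F.~Kochman.
\newblock Size bias for one and all.
\newblock {\em Probab. Surv.}, 16:1--61, 2019. arXiv:1308.2729.

\bibitem{chen2007}
X.~Chen.
\newblock Inverse sampling for nonasymptotic sequential estimation of bounded
  variable means.
\newblock arXiv:0711.2801, 2007.

\bibitem{chen2019}
X.~Chen.
\newblock Probability estimation with truncated inverse binomial sampling.
\newblock arXiv:1908.06907, 2019.

\bibitem{dagumklr2000}
P.~Dagum, R.~Karp, M.~Luby, and S.~Ross.
\newblock An optimal algorithm for Monte Carlo estimation.
\newblock {\em SIAM J. Comput.}, 29(5):1484--1496, 2000.

\bibitem{diaconisz1991}
P.~Diaconis and S.~Zabell.
\newblock Closed form summation for classical distributions: variations on a
  theme of de Moivre.
\newblock {\em Statist. Sci.}, 6(3):284--302, 1991.

\bibitem{fenghr}
J.~Feng, M.~Huber, and Y.~Ruan.
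\newblock Monte Carlo with user-specified relative error.
\newblock In {\em Monte Carlo and Quasi-Monte Carlo Methods (MCQMC 2016)}.
  Springer. Cited as described in~\cite{huber2022}.

\bibitem{haldane1945}
J.~B.~S. Haldane.
\newblock On a method of estimating frequencies.
\newblock {\em Biometrika}, 33(3):222--225, 1945.

\bibitem{huber2013}
M.~Huber.
\newblock An unbiased estimate for the probability of heads on a coin where
  the relative error has a distribution independent of the coin.
\newblock arXiv:1309.5413, 2013. Published as ``A Bernoulli mean estimate with
  known relative error distribution,'' {\em Random Structures Algorithms},
  2017. Numbering and comparisons refer to the arXiv text.

\bibitem{huber2016}
M.~Huber.
\newblock An estimator for Poisson means whose relative error distribution is
  known.
\newblock arXiv:1605.09445, 2016.

\bibitem{huber2022}
M.~Huber.
\newblock Tight relative estimation in the mean of Bernoulli random variables.
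\newblock arXiv:2210.12861, 2022.

\bibitem{mendo2009}
L.~Mendo.
\newblock Estimation of a probability with guaranteed normalized mean absolute
  error.
\newblock arXiv:0904.3812, 2009.

\bibitem{nourdinv2009}
I.~Nourdin and F.~G. Viens.
\newblock Density formula and concentration inequalities with Malliavin
  calculus.
\newblock {\em Electron. J. Probab.}, 14:2287--2309, 2009.

\bibitem{saumard2019}
A.~Saumard.
\newblock Weighted Poincar\'e inequalities, concentration inequalities and
  tail bounds related to Stein kernels in dimension one.
\newblock {\em Bernoulli}, 25(4B):3978--4006, 2019. arXiv:1804.03926.

\end{thebibliography}

\end{document}
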